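\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\En}{\mathcal E}
\newcommand{\Gr}{\mathfrak G}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\zb}{z_{\mathbf b}}
\newcommand{\tzb}{\tilde z_{\mathbf b}}

\begin{document}

\title[Stability of rough plasma states, uniformly in the magnetic field]{Asymptotic stability of rough relativistic plasma states in a half space, uniformly in the ambient magnetic field}
\author{Claude}
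\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species relativistic Vlasov--Poisson system above a conducting wall that emits particles, under gravity $g$ and a vertical magnetic field. We prove that the steady state exists, is unique and is asymptotically stable when the data are measurable and bounded by $\delta_0g^2(\text{energy})^{-k}$ for some $k>4$. No regularity is assumed, and $\delta_0$ does not depend on the magnetic field. This removes the differentiability, the exponential tails and the restriction on the magnetic field from a theorem of Jin and Kim. The condition $k>4$, the power $g^2$, the algebraic decay rate and the supremum of the exponential decay rates are shown to be optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In kinetic models of a stellar atmosphere, ions and electrons evaporate from the surface of the star and fall back under its gravity. Locally the atmosphere is the half space $\Om=\{x=(x_\parallel,x_3)\in\R^2\times(0,\infty)\}$. The two species have masses $m_\pm>0$ and charges $e_+>0>e_-$. They move under a gravity $g>0$ and an ambient magnetic field $B=(0,0,B_3)$. With $p^0_\pm=\sqrt{(m_\pm c)^2+|p|^2}$ and $v_\pm=cp/p^0_\pm$, their distributions solve
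\begin{align}
\p_tF_\pm+v_\pm\cdot\nabla_xF_\pm+\Big(e_\pm\big(\frac{v_\pm}{c}\times B-\nabla_x\phi\big)-m_\pm g\,\mathbf e_3\Big)\cdot\nabla_pF_\pm&=0,\label{V}\\
-\Delta_x\phi=\int_{\R^3}(e_+F_++e_-F_-)\dd p,\qquad \phi|_{\p\Om}&=0.\label{P}
\end{align}
Let $\gamma_-=\{x_3=0,\ p_3>0\}$ and $\gamma_+=\{x_3=0,\ p_3<0\}$. The emitted particles and the initial state are prescribed:
\begin{equation}\label{data}
F_\pm=G_\pm(x_\parallel,p)\ \text{ on }\gamma_-,\qquad F_\pm|_{t=0}=F_{\pm,0}.
\end{equation}
The constants $m_\pm,e_\pm,c$ are fixed throughout, and $\hat m=\min\{m_+,m_-\}$.

Three features of the physical problem motivate this paper. The magnetic force may be far stronger than gravity. The emission may be patchy, so that $G_\pm$ is discontinuous. Finally, the distributions observed in the solar wind often have power-law tails \cite{PL}.

\subsection{Informal statement of the Main theorem}

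For $k>4$ and $\beta\ge0$ we put
\begin{equation}\label{weight}
\En_\pm=p^0_\pm+\frac{m_\pm g}{c}x_3,\qquad w_{\pm,\beta}=\Big(\frac{\En_\pm}{m_\pm c}\Big)^ke^{\beta\En_\pm},\qquad\lambda_*=\frac{\beta\hat mg}{2}.
\end{equation}
Precise statements are given in Section \ref{sec:MR}.

\begin{theorem}[Rough version of the Main theorems]
Let $g>0$, $\beta\ge0$, $k>4$ and $B_3\in\R$. Suppose that $G_\pm$ and $F_{\pm,0}$ are measurable and bounded by $\delta_0g^2/w_{\pm,\beta}$, where the small constant $\delta_0$ is independent of $g$, $\beta$ and $B_3$. Then the following holds among solutions whose electric force is at most half of gravity.

(1) Steady problem. There is exactly one steady solution.

(2) Dynamic problem. There is exactly one global solution, and it converges to the steady one. In uniformly local $L^q$ norms its electric field converges like $t^{4-k}e^{-\theta\lambda_*t}$, uniformly in $B_3$. Here $\theta<1$ and $q<\infty$ are arbitrary and fixed in advance.

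(3) Sharpness. The result fails for $k=4$, for $\theta>1$ (when $\beta>0$), and for large $\delta_0$. When $\beta=0$ the rate $t^{4-k}$ is attained.
\end{theorem}

\begin{remark}
The closest earlier result is that of Jin and Kim \cite{JK}, on the same system. They assume that $G_\pm$ and $\nabla G_\pm$ decay like $e^{-\beta p^0_\pm}$ and $e^{-\tilde\beta p^0_\pm}$, that $\nabla G_\pm$ and $\nabla F_{\pm,0}$ are small, and that $g\tilde\beta\gtrsim1+B_3$. Their dynamical theorem treats data of weighted size at most $\beta e^{-m_\pm g\beta/24}$ and gives the rate $\beta\hat mg/48=\lambda_*/24$. Remark \ref{rem:compare} gives a quantitative comparison.
\end{remark}

\subsection{Novelties, Difficulties, and Ideas}

The stabilizing mechanism used here is due to Kim \cite{Kim}, who treated one nonrelativistic species. Gravity bounds the travel time of a particle by its energy, so decay in energy becomes decay in time. The mechanism was carried over to \eqref{V}--\eqref{data} in \cite{JK} and to the Vlasov--Maxwell system by Jang and Kim \cite{JaK}. See \cite{STZ} for the related problem of a sheath on a half line. In \cite{Kim,JK,JaK} the feedback of the perturbed field on the steady state $h$ is controlled through a weighted bound on $\nabla_ph$. In our setting $h$ may be discontinuous, and we meet four difficulties.

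(a) The \emph{first difficulty} is the absence of $\nabla_ph$. We estimate the field by duality, which moves the momentum derivative from the distribution onto the steady flow $X$. The test functions vanish on the wall, so the grazing set causes no singularity.

(b) The \emph{second difficulty} is that the steady field is only log-Lipschitz. The standard stability estimates for bounded densities \cite{Loeper,HM,CISS,Rege} are not linear in the perturbation, and so they give neither a contraction nor decay. The Hessian of the potential is, however, exponentially integrable. This makes $\nabla_pX$ highly integrable; for this principle see \cite{BN,ANS}. H\"older's inequality then costs a little integrability, which we recover from the averaging lemma of DiPerna and Lions \cite{DL}. The result is a linear estimate (Proposition \ref{prop:response}). Averaging along trajectories was used for flows with rough forces in \cite{CJ}.

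(c) The \emph{third difficulty} is that the relativistic gyrofrequency depends on the energy, so nearby particles dephase at a rate proportional to $B_3$. In proper time the gyrofrequency is constant, but gravity then produces exponential growth during the descent. We therefore propagate variations only towards the top of the trajectory, and join the two halves with the conserved symplectic form. This loses only a small power of the energy, which is what allows every $k>4$.

(d) The \emph{fourth difficulty} is that a strong field confines each particle to a thin vertical column. There is no horizontal averaging above the Larmor scale, and the Hessian may be of order $\log|B_3|$ in the whole column. We do all estimates column by column. The logarithm is removed by integrating by parts along the vertical motion and along the gyration.

\section{Main Results}\label{sec:MR}

Write \eqref{V} as $(\p_t+\mathcal L_\pm)F_\pm=0$, and let $z=(x,p)$ and $\mathrm d\gamma=|v_{\pm,3}|\dd x_\parallel\dd p$.

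\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{V}--\eqref{data} is a triple $(F_\pm,\phi)$ such that $F_\pm$, $\int|F_\pm|\dd p$ and $\nabla_x\phi$ are bounded and the following holds for every $t\ge0$.

(a) $\phi(t)$ solves \eqref{P} in distributions, and $\sup_{x_\parallel}|\phi(t,x)|=o(x_3)$ as $x_3\to\infty$.

(b) For each compactly supported Lipschitz function $\psi$ on $[0,t]\times\bar\Om\times\R^3$ vanishing on $\gamma_+$,
\begin{equation}\label{weak}
\int F_\pm(t)\psi(t)\dd z=\int F_{\pm,0}\psi(0)\dd z+\int_0^t\!\!\int_{\gamma_-}G_\pm\psi\dd\gamma\dd s+\int_0^t\!\!\int F_\pm(\p_s+\mathcal L_\pm)\psi\dd z\dd s.
\end{equation}
A \emph{steady solution} $(h_\pm,\Phi)$ is one that is independent of $t$. A solution is \emph{gravity dominated} if $|e_\pm\nabla_x\phi|\le m_\pm g/2$ for both signs.
\end{definition}

The growth condition in (a) selects the potential given by the Green's function. Gravity domination is also assumed in the uniqueness theorems of \cite{JK}.

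\subsection{Stationary Results}

\begin{theorem}[Main theorem of the Steady problem]\label{thm:S}
For each $k>4$ there are $\delta_0,C>0$ with the following property. Let $g>0$ and $B_3\in\R$, and let $G_\pm$ be measurable with
\[
M_G:=\sum_\pm\|w_{\pm,0}G_\pm\|_{L^\infty(\gamma_-)}\le\delta_0g^2.
\]
Then there is exactly one gravity dominated steady solution $(h_\pm,\Phi)$. It satisfies
\[
\|w_{\pm,0}h_\pm\|_\infty\le CM_G,\qquad\|\nabla_x\Phi\|_\infty\le CM_G/g.
\]
\end{theorem}

The proof is in Section \ref{sec:proofS}.

\subsection{Dynamical Results}

Divide $\Om$ into a grid of cubes $Q$ of side $c^2/g$, and set
\[
[u]_q=\sup_Q\Big(\frac1{|Q|}\int_Q|u|^q\dd x\Big)^{1/q}.
\]

\begin{theorem}[Main theorem of the Dynamic problem]\label{thm:D}
Fix $k>4$, $\theta\in(0,1)$ and $q\in[1,\infty)$, and put $\bar\theta=(1+\theta)/2$. There are $\delta_0,C>0$ with the following property. Let $g>0$, $\beta\ge0$ and $B_3\in\R$, and let the data be measurable with
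\begin{equation}\label{small}
M:=\sum_\pm\big(\|w_{\pm,\beta}G_\pm\|_{L^\infty(\gamma_-)}+\|w_{\pm,\beta}F_{\pm,0}\|_{L^\infty(\Om\times\R^3)}\big)\le\delta_0g^2.
\end{equation}
Let $(h_\pm,\Phi)$ be the steady solution of Theorem \ref{thm:S}.

(a) There is exactly one gravity dominated solution $F_\pm=h_\pm+f_\pm$, $\phi=\Phi+\Psi$, and
\begin{equation}\label{bound}
\|w_{\pm,\bar\theta\beta}h_\pm\|_\infty+\sup_{t\ge0}\|w_{\pm,\bar\theta\beta}F_\pm(t)\|_\infty\le CM.
\end{equation}

(b) Let $M_f=\sum_\pm\|w_{\pm,\bar\theta\beta}f_\pm(0)\|_\infty$. For all $t\ge0$,
\begin{align}
[\nabla_x\Psi(t)]_q&\le\frac{CM_f}g\,(1+gt/c)^{4-k}e^{-\theta\lambda_*t},\label{decayq}\\
\|\nabla_x\Psi(t)\|_\infty&\le\frac{CM}g\,(1+gt/c)^{\theta(4-k)}e^{-\theta\lambda_*t}.\label{decayinf}
\end{align}

(c) $f_\pm(t)\to0$ in $L^1_{\rm loc}(\bar\Om\times\R^3)$ as $t\to\infty$.

(d) Suppose also that $\beta>0$ and $|\nabla_{x_\parallel,p}G_\pm|\le L_0e^{-\tilde\beta p^0_\pm}$, for some $\tilde\beta\in[0,\beta]$ and some $L_0$ of any size. Then
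\begin{equation}\label{decayf}
|f_\pm(t,x,p)|\le C'e^{(\beta-\tilde\beta)\En_\pm}e^{-\theta\lambda_*t},
\end{equation}
where $C'$ may also depend on $g$, $\beta$, $B_3$ and $L_0$.
\end{theorem}

The proof is in Section \ref{sec:proofD}. The solutions are constant along characteristics, so they are nonnegative if the data are.

\begin{remark}\label{rem:compare}
Suppose that the data are bounded by $M_0e^{-\beta\En_\pm}$ with $\beta>0$. Apply the theorems with $k=5$ and with $0.99\beta$ in place of $\beta$. Then \eqref{small} holds once $M_0\ll g^2\beta^5$. For $\beta\ge1$ and $g\beta\gg1$ this is weaker than the size conditions of \cite{JK}, which are $M_0\lesssim g\beta$ in the steady case and $M_0\lesssim\beta e^{-m_\pm g\beta/24}$ in the dynamic case.

If $G_\pm$ is Lipschitz, take $\theta=0.9$ and $\tilde\beta=0$. The geometric mean of \eqref{bound} and \eqref{decayf} with exponents $3/5$ and $2/5$ gives $\|e^{\beta\En_\pm/8}f_\pm(t)\|_\infty\le C'e^{-\beta\hat mgt/6}$. This norm dominates the one in which \cite{JK} obtains the rate $\beta\hat mg/48$.
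\end{remark}

\subsection{Sharpness Results}

\begin{theorem}\label{thm:sharp}
Let $g>0$ and $B_3\in\R$. In (b)--(d) let $k>4$.

(a) If $G_+=A(p^0_+)^{-4}$ and $G_-=0$, with any $A>0$, then there is no gravity dominated steady solution.

(b) Let $\beta=0$, and let $G_\pm$ be any inflow with $M_G/g^2$ small enough. There are initial data, with $M_f>0$ arbitrarily small, for which $\liminf_{t\to\infty}t^{k-4}[\nabla_x\Psi(t)]_1>0$.

(c) Let $\beta>0$. There are data, with $M$ arbitrarily small, for which $e^{\lambda t}\|\nabla_x\Psi(t)\|_\infty$ is unbounded for every $\lambda>\lambda_*$.

(d) Let $\beta\ge0$, $G_+=Ag^2/w_{+,\beta}$ and $G_-=0$, with $A\ge A_0(k,\beta)$. Then no steady solution is gravity dominated. Moreover, there are nonnegative steady solutions $h^\delta$, for all small $\delta\ge0$, such that $h^\delta\neq h^0$ for $\delta>0$ and $\|w_{\pm,\beta}(h^\delta_\pm-h^0_\pm)\|_\infty\to0$ as $\delta\to0$. Thus $h^0$ is neither unique nor asymptotically stable.
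\end{theorem}

\begin{remark}
We do not decide the endpoint $\theta=1$ in \eqref{decayinf}, nor in \eqref{decayq} when $\beta>0$. We make no claim about the derivative bounds or the partially specular walls that are also studied in \cite{JK}.
\end{remark}

\section{Relativistic Particle Trajectory}\label{sec:traj}

We first scale out $g$. Put $t=(c/g)t'$, $x=(c^2/g)x'$, $F_\pm=g^2F'_\pm$, and $p=m_\pm cp'$ for each species, and drop the primes. Then $p^0=\sqrt{1+|p|^2}$ and
\[
\En=p^0+x_3,\qquad w_{\pm,\beta}=\En^ke^{\beta_\pm\En},\qquad-\Delta\phi=\rho:=\sum_\pm\mathfrak e_\pm\int F_\pm\dd p,
\]
where $\beta_\pm=\beta m_\pm c$ and $\mathfrak e_\pm=e_\pm m_\pm^3c^7$. The exponent $\lambda_*t$ becomes $\hat\beta t/2$, with $\hat\beta=\min\beta_\pm$. Condition \eqref{small} becomes $M\le\delta_0$, and the cubes $Q$ become unit cubes. The characteristics $Z=(X,P)$ of either species solve
\begin{equation}\label{ODE}
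\dot X=V:=P/P^0,\qquad\dot P=bJV-\nabla\varphi(s,X)-\mathbf e_3,\qquad Jv:=v\times\mathbf e_3.
\end{equation}
Here $b=e_\pm B_3/(m_\pm g)$ and $\varphi=\alpha_\pm\phi$, with $\alpha_\pm=e_\pm/(m_\pm c^2)$. Gravity domination means $|\nabla\varphi|\le1/2$.

We use the notation
\[
\sigma=k-4,\qquad\eta=\tfrac12\min\{\sigma,1\},\qquad\br{x_3}=1+|x_3|.
\]
The \emph{Larmor scale} $r$ is the power of two with $\frac12<r(1+|b|)\le1$. Constants written $C$ or implied by $\lesssim$ depend only on $k,\theta,q,m_\pm,e_\pm,c$. In particular they never depend on $b$ or $\beta$. Constants written $C'$ may depend on all parameters.

Potentials and charge densities are extended to $\R^3$ as odd functions of $x_3$. The Dirichlet potential $\Gr\rho$ and the mollification $\varphi_\ell$ at scale $\ell$ are defined in Appendix \ref{sec:green}.

\begin{definition}
An odd potential $\varphi(t,x)$ is \emph{admissible} if $|\nabla\varphi|\le1/2$ and $\Delta\varphi$ is bounded. For $\e\le1/4$, it is \emph{$\e$-small} if $\varphi=\Gr\rho$ with $|\nabla\varphi|\le\e$ and $|\rho|\le\e\br{x_3}^{-1-\sigma}$.
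\end{definition}

An admissible potential has a log-Lipschitz gradient (Lemma \ref{lem:dec}). So \eqref{ODE} has a unique flow $Z(t;s,z)$ on $\R^6$, with $Z(s;s,z)=z$. For steady $\varphi$ we write $Z(t-s;z)$. The reversal $(s,P,b)\mapsto(-s,-P,-b)$ preserves \eqref{ODE}. We will often use
\begin{equation}\label{basic}
-\tfrac32\le\dot P_3\le-\tfrac12,\qquad|\dot P^0|\le\tfrac32,\qquad|\dot\En|\le|\nabla\varphi|.
\end{equation}
Thus $X_3$ first increases and then decreases, and a particle that leaves $\Om$ never returns. An \emph{arc} is a piece of trajectory whose endpoints, and hence all of whose points, lie in $\bar\Om$. It is \emph{rising} if $P_3\ge0$ on it.

\subsection{Travel time}

The first lemma is a version, with the sharp constant, of the exit time bounds of \cite{Kim,JK}.

\begin{lemma}\label{lem:arc}
Let $\varphi$ be admissible. Consider an arc over $[s_1,s_2]$, and let $\En_{\min}\le\En_{\max}$ be the values of $\En$ at its endpoints.

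(a) $s_2-s_1\le44\En_{\min}$ and $\En_{\max}\le23\En_{\min}$.

(b) If $|\nabla\varphi|\le\e\le1/4$, then $(1-2\e)(s_2-s_1)\le2\En_{\min}$ and $(1-2\e)\En_{\max}\le\En_{\min}$.

(c) If $P^0\le H$ on the arc, then $X_3(s)\ge(s-s_1)(s_2-s)/(4H^2)$.
\end{lemma}

\begin{proof}
(a) By reversal we may assume that $s_1=0$ and $\En(0)=\En_{\min}$. For $s\ge4\En_{\min}$, \eqref{basic} gives $P_3\le-s/4$ and $P^0\le2s$, so $V_3\le-1/8$. Since $X_3(4\En_{\min})\le5\En_{\min}$, the first bound follows. The second follows from $|\dot\En|\le1/2$.

(b) Combine $\En_{\max}\le\En_{\min}+\e(s_2-s_1)$ with
\[
(1-\e)(s_2-s_1)\le P_3(s_1)-P_3(s_2)\le\En_{\min}+\En_{\max}.
\]

(c) In the proper time $\mathrm d\tau=\mathrm ds/P^0$ we have $\mathrm d^2X_3/\mathrm d\tau^2=P^0\dot P_3\le-1/2$. Hence $X_3\ge\frac14(\tau-\tau_1)(\tau_2-\tau)$. Now use $\mathrm d\tau\ge\mathrm ds/H$.
\end{proof}

\begin{lemma}\label{lem:rise}
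Let $\varphi$ be admissible and $H\ge2$. Consider a rising arc on which $\En\le H$, starting with $P_3=a>0$ and $P^0=R$. Its duration is at most $2a$, and along it
\[
\int\frac{\mathrm ds}{P^0}\lesssim\frac aR\log H,\qquad\int\frac{\mathrm ds}{\br{X_3}}\lesssim\frac Ra\log H,\qquad\int\frac{\mathrm ds}{\br{X_3}^{1+\sigma}}\lesssim\frac Ra.
\]
\end{lemma}

\begin{proof}
By \eqref{basic} the duration is at most $2a$ and $|P^0-R|\le3a$. If $a\le R/6$, then $P^0\ge R/2$ and the first bound follows. Otherwise use $\int\mathrm ds/P^0\le2\int_0^a(1+p_3^2)^{-1/2}\dd p_3\lesssim\log H$.

Where $P_3\ge a/2$ we have $V_3\ge a/(8R)$. On this part the last two bounds follow by taking $X_3\in[0,H]$ as the variable. If $P_3$ ever drops below $a/2$, then the first part has lasted at least $a/3$. So $X_3\ge a^2/(24R)$ on the remaining part, which contributes at most $48R/a$ to either integral.
\end{proof}

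\subsection{Momentum derivative of the flow}

\begin{prop}\label{prop:jacobi}
There are $\e_1,C_1>0$, depending only on $k$, with the following property. Let $\varphi$ be smooth, steady and $\e$-small with $\e\le\e_1$, and let $\Theta$ be as in Lemma \ref{lem:dec}(c). If $Z(s;z)$, $0\le s\le t$, is an arc on which $\En\le H$, where $H\ge2$, then
\[
|\nabla_pX(t;z)|\lesssim(\log H)^2(HI)^{C_1\sqrt\e},\qquad I:=2+\int_0^te^{\Theta(X(s;z))}\dd s.
\]
\end{prop}

\begin{proof}
\textbf{Step 1. Variations in proper time.}
Let $U=x_3+\varphi$, and let a prime denote $\mathrm d/\mathrm d\tau=P^0\,\mathrm d/\mathrm ds$. Then
\[
s'=P^0,\qquad X'=P,\qquad P'=bJP-P^0\nabla U(X),
\]
and $P^0+U(X)$ is constant. Let $(\xi^0,\xi,\zeta^0,\zeta)$ be a variation of $(s,X,P^0,P)$ at fixed $\tau$. It satisfies
\begin{equation}\label{var}
(\xi^0)'=\zeta^0=V\cdot\zeta,\qquad\xi'=\zeta,\qquad\zeta'=bJ\zeta-\zeta^0\nabla U-P^0\nabla^2\varphi\,\xi,
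\end{equation}
and $E:=\zeta^0+\nabla U\cdot\xi$ is constant. For two variations put
\[
\mathcal W=\zeta\cdot\tilde\xi-\tilde\zeta\cdot\xi-b\,J\xi\cdot\tilde\xi-E\tilde\xi^0+\tilde E\xi^0.
\]
Since $J$ is antisymmetric and $\nabla^2\varphi$ is symmetric, the derivative of the first three terms is
\[
-\zeta^0\nabla U\cdot\tilde\xi+\tilde\zeta^0\nabla U\cdot\xi=E\tilde\zeta^0-\tilde E\zeta^0.
\]
Hence $\mathcal W$ is constant.

For a unit vector $\mathbf n$, the \emph{kick} $\mathbf n$ at a given time is the variation with $\xi^0=0$, $\xi=0$ and $\zeta=\mathbf n$ at that time. It has $|E|\le1$. Take the kick $\mathbf n$ at $s=0$ and the kick $\tilde{\mathbf n}$ at $s=t$. By the chain rule, $\nabla_pX(t;z)\mathbf n=\xi-V\xi^0$ at $s=t$. Evaluating $\mathcal W$ there gives
\begin{equation}\label{W}
\mathcal W=-\tilde{\mathbf n}\cdot\nabla_pX(t;z)\,\mathbf n.
\end{equation}

We claim that a kick given at the start of a rising subarc satisfies, on that subarc,
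\begin{equation}\label{claim}
|\zeta|+|b||\xi_\parallel|+|\xi|+|\xi^0|\lesssim(\log H)(HI)^{C\sqrt\e},\qquad C=C(k).
\end{equation}
By reversal the same bound holds on a falling subarc for a kick given at its end. So both of our kicks satisfy \eqref{claim} at the highest point of the arc. Evaluating $\mathcal W$ at that point and using \eqref{W} proves the proposition.

It remains to prove \eqref{claim}. Let the rising arc start at $s=\tau=0$, with $a$ and $R$ as in Lemma \ref{lem:rise}. Its duration is at most $2H$.

\smallskip
\textbf{Step 2. The intermediate scales.}
With the dyadic pieces $\varphi^{(\ell)}$ of Lemma \ref{lem:dec}, put
\[
\varphi^{\rm osc}=\sum_{H^2r\le\ell\le H^{-2}}\varphi^{(\ell)},\qquad\varphi^{\rm reg}=\varphi-\varphi^{\rm osc}.
\]
We have $\varphi=\varphi_1+\sum_{r<\ell\le1}\varphi^{(\ell)}+(\varphi-\varphi_r)$, and only $O(\log H)$ of these pieces are missing from $\varphi^{\rm osc}$. So Lemma \ref{lem:dec} gives
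\begin{equation}\label{reg}
|\nabla^2\varphi^{\rm reg}|\lesssim\e\br{x_3}^{-1}+\e\br{x_3}^{-1-\sigma}(\log H+\Theta).
\end{equation}
Let $\mathcal O$ be either the identity or the rotation $\mathcal R=e^{-b\tau J}$ about $\mathbf e_3$. We show that, on the arc,
\begin{equation}\label{osc}
\Big|\int_0^s\mathcal O\,\p_3\nabla\varphi^{\rm osc}(X)\dd s'\Big|\lesssim\e,\qquad\int_0^s|\nabla^2\varphi^{\rm osc}(X)|\dd s'\lesssim\e|b|.
\end{equation}
We may assume that $r\le H^{-4}$, since otherwise $\varphi^{\rm osc}=0$. Then $|b|$ is comparable to $1/r$, and the second integral is $\lesssim\e H\log(1/r)\lesssim\e|b|$.

For the first integral consider one piece, for which $|\nabla^j\varphi^{(\ell)}|\lesssim\e\ell^{2-j}$. Take first $\mathcal O=\mathrm{Id}$. Integrating $\dot P_\parallel=bJ\dot X-\nabla_\parallel\varphi$ shows that $|X_\parallel(s)-X_\parallel(0)|\lesssim Hr$. Freezing $X_\parallel$ at its initial value therefore changes the integral by $O(\e H^2r/\ell)$. The frozen integrand is
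\[
\frac{P^0}{P_3}\,\frac{\mathrm d}{\mathrm ds}\nabla\varphi^{(\ell)}(X_\parallel(0),X_3(s)).
\]
The times with $P_3\le\sqrt\ell$ contribute $O(\e\sqrt\ell)$. On the interval where $P_3\ge\sqrt\ell$, the factor $P^0/P_3$ has supremum and total variation $O(H/\sqrt\ell)$. Integration by parts bounds this part by $C\e H\sqrt\ell$.

For $\mathcal O=\mathcal R$ the vertical component is unchanged. On horizontal vectors $\mathcal R=b^{-1}P^0J\,\mathrm d\mathcal R/\mathrm ds$. The function $P^0\p_3\nabla\varphi^{(\ell)}(X)$ has supremum and total variation $O(\e H^2/\ell)$, so integration by parts gives $O(\e H^2r/\ell)$.

In both cases the piece contributes $O(\e H\sqrt\ell+\e H^2r/\ell)$. Summing over dyadic $\ell\in[H^2r,H^{-2}]$ proves \eqref{osc}.

\smallskip
\textbf{Step 3. Proof of \eqref{claim}.}
Put
\[
y(\tau)=\sup_{[0,\tau]}\big(|\zeta|+|b||\xi_\parallel|\big),\qquad Y(\tau)=\int_0^\tau y,\qquad\mathcal F_{\mathcal O}(\tau)=-\int_0^\tau\mathcal O\big(\zeta^0\nabla\varphi+P^0\nabla^2\varphi\,\xi\big)\dd\tau'.
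\]
Then $|\xi|,|\xi^0|\le Y$. Integrating the horizontal part of \eqref{var}, with and without the factor $\mathcal R$, gives
\[
|\zeta_\parallel|\le1+|\mathcal F_{\mathcal R}|,\qquad|b||\xi_\parallel|\le1+|\zeta_\parallel|+|\mathcal F_{\rm Id}|.
\]
The vertical part gives $\zeta_3=\mathbf n_3-\xi^0+\mathcal F_{{\rm Id},3}$. Also $\zeta^0=E-\xi_3-\nabla\varphi\cdot\xi$. Hence $\xi_+=\xi^0+\xi_3$ solves the damped equation
\[
\xi_+'+\xi_+=E+\mathbf n_3-\nabla\varphi\cdot\xi+\mathcal F_{{\rm Id},3},\qquad\xi_+(0)=0.
\]
So $|\xi_+'|$ is at most twice the supremum of the right side. Since $\xi_+'=(1+V_3)\zeta_3+V_\parallel\cdot\zeta_\parallel$ and $V_3\ge0$, we have $|\zeta_3|\le|\xi_+'|+|\zeta_\parallel|$. Altogether,
\[
y\lesssim1+\e Y+\sup_{[0,\tau]}\big(|\mathcal F_{\rm Id}|+|\mathcal F_{\mathcal R}|\big).
\]

In $\mathcal F_{\mathcal O}$ write $\nabla^2\varphi\,\xi=\nabla^2\varphi^{\rm reg}\xi+\p_3\nabla\varphi^{\rm osc}\xi_3+\nabla^2\varphi^{\rm osc}\xi_\parallel$, and recall that $P^0\dd\tau=\mathrm ds$. By \eqref{osc} and an integration by parts, the second term contributes $O(\e Y)$. The third contributes $O(\e y)$, which is absorbed when $\e_1$ is small. With $\kappa=\sqrt\e\,R/a\ge\e$ we obtain
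\[
y\lesssim N:=1+\kappa Y+\int_0^s|\nabla^2\varphi^{\rm reg}(X)|\,Y\dd s'.
\]
Since $Y\le N/\kappa$, this gives $\mathrm dN\le C\kappa N\dd\tau+\kappa^{-1}|\nabla^2\varphi^{\rm reg}(X)|N\dd s$. Now use \eqref{reg}, Lemma \ref{lem:rise}, the inequality $\Theta\le\log I+e^\Theta/I$ and $a\le R$. They yield
\[
\log N\lesssim\kappa\int\frac{\mathrm ds}{P^0}+\frac1\kappa\int|\nabla^2\varphi^{\rm reg}(X)|\dd s\lesssim\sqrt\e\,(\log H+\log I).
\]
Finally $Y\le\tau y\lesssim y\log H$, and \eqref{claim} follows.
\end{proof}

\subsection{Averaging along trajectories}

We use the following theorem of DiPerna and Lions \cite{DL}. Suppose that $f,f_0,f_1\in L^2(\R\times\R^d\times\R^d)$ vanish for $|v|>1$ and satisfy $\p_sf+v\cdot\nabla_yf=f_0+\nabla_v\cdot f_1$. Then
\begin{equation}\label{DL}
\Big\|\int f\dd v\Big\|_{H^{1/4}(\R^{1+d})}\le C_d\big(\|f\|_2+\|f_0\|_2+\|f_1\|_2\big).
\end{equation}

\begin{lemma}\label{lem:avg}
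Let $(\Sigma,\mu)$ be a finite measure space. Let $Y(\cdot,z):[-1,2]\to\R^d$, $z\in\Sigma$, be a measurable family of paths with $|\dot Y|\le1$ and $|\ddot Y|\lesssim1$. Suppose that for each $s$ the image of $\mu$ under $(Y(s),\dot Y(s))$ has density at most $K$. Then for every Borel set $S\subset\R^{1+d}$,
\[
\Big\|\int_0^1\mathbf 1_S(s,Y(s))\dd s\Big\|_{L^2(\mu)}\lesssim K^{1/2}|S|^{\frac12+\frac1{4(d+1)}}.
\]
\end{lemma}

\begin{proof}
Let $\|\psi\|_{L^2(\mu)}=1$. Let $f(s)$ and $f_1(s)$ be the densities of the images of $\psi\mu$ and $-\ddot Y(s)\psi\mu$ under $(Y(s),\dot Y(s))$. By the Cauchy--Schwarz inequality their $L^2$ norms are $O(K^{1/2})$. By the chain rule, $\p_sf+v\cdot\nabla_yf=\nabla_v\cdot f_1$. Multiply by a cutoff in $s$ equal to one on $[0,1]$, and apply \eqref{DL} and the Sobolev inequality. This bounds $\int f\dd v$ in $L^m([0,1]\times\R^d)$ by $CK^{1/2}$, where $\frac1m=\frac12-\frac1{4(d+1)}$. Now
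\[
\int\psi\int_0^1\mathbf 1_S(s,Y)\dd s\dd\mu=\int_0^1\!\!\iint\mathbf 1_Sf\dd v\dd y\dd s,
\]
and H\"older's inequality completes the proof.
\end{proof}

Divide each unit cube into $r^{-2}$ \emph{columns} of size $r\times r\times1$. Given a column $\mathcal C$ and $H\ge2$, set
\[
\Sigma=\mathcal C\times\{|p|\le H\},\qquad\mathrm d\mu=r^{-2}\dd z\ \text{ on }\Sigma.
\]
Let $\varphi$ be smooth, steady and admissible. For $z\in\Sigma$ and $|s|\le H+2$,
\begin{equation}\label{conf}
|P(s;z)|\lesssim H,\qquad X(s;z)\in\mathcal C^*,
\end{equation}
where $\mathcal C^*$ is the box of size $CHr\times CHr\times CH$ concentric with $\mathcal C$. For $|b|\le1$ this holds because $|V|\le1$. For $|b|>1$ we also integrate $\dot P_\parallel=bJ\dot X-\nabla_\parallel\varphi$.

\begin{prop}\label{prop:gain}
In this setting, let $0\le n\le H$ and $q\ge2$, and let $u(s,x)\ge0$ be Borel. Then
\[
\Big\|\int_n^{n+1}u(s,X(-s;z))\dd s\Big\|_{L^{1.01q}(\mu)}^q\lesssim H^7r^{-2}\int_n^{n+1}\!\!\int_{\mathcal C^*}u^q\dd x\dd s.
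\]
\end{prop}

\begin{proof}
Denote the time integral on the left by $\mathcal Xu$. We first show that for Borel sets $S\subset[n,n+1]\times\mathcal C^*$,
\begin{equation}\label{restricted}
\|\mathcal X\mathbf 1_S\|_{L^2(\mu)}\lesssim H^{7/2}m^{45/88},\qquad m:=r^{-2}|S|.
\end{equation}
Divide the strip $[n,n+1]\times\R$ of the $(s,x_3)$ plane into square cells $\mathfrak c$ of side $r$. Let $S_{\mathfrak c}$ be the part of $S$ lying over $\mathfrak c$, and put $\nu_{\mathfrak c}=r^{-4}|S_{\mathfrak c}|$. Then $\sum r^2\nu_{\mathfrak c}=m$. For a threshold $\nu>0$, call $\mathfrak c$ \emph{dense} if $\nu_{\mathfrak c}>\nu$, and \emph{sparse} otherwise.

The dense cells have total area at most $m/\nu$. Apply Lemma \ref{lem:avg} with $d=1$ to their union and to the paths $X_3(-s;z)$. These have bounded acceleration by \eqref{basic}. The flow preserves $\mathrm dz$, and $\mathrm dp=(p^0)^5\dd v$, so \eqref{conf} gives $K\lesssim H^2\cdot H^5$. The dense cells therefore contribute at most $CH^{7/2}(m/\nu)^{5/8}$ to \eqref{restricted}.

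For a single cell, divide $s$ and $x$ by $r$. The rescaled paths $X/r$ have acceleration $r|\dot V|\le r(|b|+\frac32)\lesssim1$, and $S_{\mathfrak c}$ becomes a set of measure $\nu_{\mathfrak c}$. Apply Lemma \ref{lem:avg} with $d=3$, the measure $r^{-3}\dd z$ on $\Sigma$, and $K\lesssim H^5$. This gives
\[
\|\mathcal X\mathbf 1_{S_{\mathfrak c}}\|^2_{L^2(\mu)}=r^3\|r^{-1}\mathcal X\mathbf 1_{S_{\mathfrak c}}\|^2_{L^2(r^{-3}\mathrm dz)}\lesssim H^5r^3\nu_{\mathfrak c}^{9/8}.
\]
Each trajectory meets $O(1/r)$ cells. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{\rm sparse}\mathcal X\mathbf 1_{S_{\mathfrak c}}\Big\|^2_{L^2(\mu)}\lesssim H^5\sum_{\rm sparse}r^2\nu_{\mathfrak c}^{9/8}\le H^5\nu^{1/8}m.
\]
The choice $\nu=m^{2/11}$ proves \eqref{restricted}.

Let $q_0=200/101$, so that $45q_0/88>1$. Suppose that $r^{-2}\iint u^{q_0}=1$. Then $u\le1+\sum_{j\ge0}2^{j+1}\mathbf 1_{\{u>2^j\}}$, and the $j$th set has $m\le2^{-jq_0}$. Since $\mu(\Sigma)\lesssim H^3$, summing \eqref{restricted} gives $\|\mathcal Xu\|_{L^2(\mu)}\lesssim H^{7/2}$. For general $q$, apply this bound, by homogeneity, to $u^{q/q_0}$. Then use Jensen's inequality $(\mathcal Xu)^{q/q_0}\le\mathcal X(u^{q/q_0})$.
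\end{proof}

\section{Steady Solutions}\label{sec:steady}

We solve the linear problem, prove the key estimate for its dependence on the potential, and then use the contraction principle. The first two steps allow time-dependent potentials, for later use.

\subsection{Construction}

Consider one species, with a given admissible potential $\varphi$ and bounded Borel data. Let
\[
\mathcal D_t=(\{0\}\times\Om\times\R^3)\cup((0,t)\times\gamma_-).
\]
Let $\mathsf m$ be the measure equal to $\mathrm dz$ on the first part and to $\mathrm ds\dd\gamma$ on the second. Let $F_{\mathcal D}$ be the function equal to $F_0$ on the first part and to $G$ on the second.

\begin{lemma}\label{lem:linear}
The linear problem \eqref{weak} has exactly one bounded solution $F^\varphi$. It is constant along arcs, and
\begin{equation}\label{push}
\int F^\varphi(t)\psi\dd z=\int_{\mathcal D_t}F_{\mathcal D}(s,z)\,(\psi\mathbf 1_{\Om\times\R^3})(Z(t;s,z))\dd\mathsf m
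\end{equation}
whenever $F^\varphi(t)\psi$ is integrable. If $\varphi$ is steady, the only bounded steady solution is $h^\varphi(z)=G(\zb)$, where $\zb\in\gamma_-$ is the point at which the trajectory through $z$ entered $\Om$.
\end{lemma}

\begin{proof}
Let $Z_\ell$ be the flow of $\varphi_\ell$, and let $L=\log(2/\ell)$. By Lemma \ref{lem:dec}(a), $|\nabla(\varphi-\varphi_\ell)|\le C'\ell$ and $|\nabla^2\varphi_\ell|\le C'L$. Apply Gronwall's inequality to $\sqrt L|\delta X|+|\delta P|$, where $\delta$ denotes a difference of two trajectories. On bounded time intervals this gives
\begin{equation}\label{crude}
\|Z_\ell-Z\|_\infty+\ell\|\nabla_zZ_\ell\|_\infty\le C'\ell\,e^{C'\sqrt L}\to0\qquad(\ell\to0).
\end{equation}

The map $(s,z)\mapsto Z(t;s,z)$ is injective on $\mathcal D_t$. The image of $\mathsf m$, restricted to $\Om\times\R^3$, is Lebesgue measure. For $Z_\ell$ this is Liouville's theorem, and it passes to the limit by \eqref{crude}. Define $F^\varphi(t,Z(t;s,z))=F_{\mathcal D}(s,z)$. Then \eqref{push} holds, and integrating $\frac{\mathrm d}{\mathrm ds}\psi(s,Z)$ along arcs gives \eqref{weak}.

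Let $F$ be a bounded solution with zero data. For $\psi\in C_c^\infty(\Om\times\R^3)$, the function $\psi_\ell(s,z)=\psi(Z_\ell(t;s,z))$ vanishes on $\gamma_+$. By \eqref{weak} and \eqref{crude},
\[
\int F(t)\psi\dd z=\int_0^t\!\!\int F\,\nabla(\varphi_\ell-\varphi)\cdot\nabla_p\psi_\ell\dd z\dd s\to0.
\]
So $F=0$. The steady statement follows by taking $t$ large and using Lemma \ref{lem:arc}(a).
\end{proof}

Suppose that $|F_{\mathcal D}|\le M\En^{-k}e^{-\beta\En}$ for some $\beta\ge0$. By Lemma \ref{lem:arc},
\begin{equation}\label{apriori}
|F^\varphi|\lesssim M\En^{-k},\qquad\text{and}\qquad|F^\varphi|\lesssim M\En^{-k}e^{-(1-2\e)\beta\En}\ \text{ if $\varphi$ is $\e$-small}.
\end{equation}
The same bounds hold for $h^\varphi$. If $\varphi$ is $\e$-small and $G=0$, then $F^\varphi(t)$ vanishes where $2\En<(1-2\e)t$. In that case $\int|F^\varphi(t)|\dd p\lesssim M(1+t+x_3)^{-1-\sigma}e^{-(1-2\e)^2\beta t/2}$, and Lemma \ref{lem:green} gives
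\begin{equation}\label{free}
\Big\|\nabla\Gr\int F^\varphi(t)\dd p\Big\|_\infty\lesssim M(1+t)^{-\sigma}e^{-(1-2\e)^2\beta t/2}.
\end{equation}

Given $\e\le1/4$, fix $\e'>0$ so small that both potentials $\alpha_\pm\Gr\rho$ are $\e$-small for all $\rho$ in
\[
\mathcal K=\{\rho\in L^\infty(\Om):|\rho|\le\e'\br{x_3}^{-1-\sigma}\}.
\]
The first bound in \eqref{apriori} gives $\int|F^\varphi|\dd p\lesssim M\br{x_3}^{-1-\sigma}$ for every admissible $\varphi$. Hence, once $\delta_0$ is small in terms of $\e$, the charge density produced by any admissible potentials lies in $\mathcal K$. With Lemma \ref{lem:green} this shows:
\begin{equation}\label{inK}
\text{every gravity dominated solution has }\rho(t)\in\mathcal K\text{ and }\phi(t)=\Gr\rho(t).
\end{equation}

\subsection{A Priori Estimate}

\begin{prop}\label{prop:response}
Let $26/\eta\le q<\infty$. There is $\e_2=\e_2(k,q)\in(0,\frac14]$ with the following property. Let $\varphi$ and $\tilde\varphi$ be $\e$-small with $\e\le\e_2$, and let $\varphi$ be steady. Let $F^\varphi$ and $F^{\tilde\varphi}$ have the same data, of size $O(\En^{-k})$. Suppose that for some $K,\lambda\ge0$,
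\[
|F^{\tilde\varphi}|\le K\En^{-k}\exp\Big(-\frac{2\lambda\En}{1-2\e}\Big).
\]
Put $u(s,x)=e^{\lambda s}|\nabla\tilde\varphi(s,x)-\nabla\varphi(x)|$ for $s\ge0$, and $u=0$ for $s<0$. Then
\begin{equation}\label{response}
e^{\lambda t}\Big[\nabla\Gr\int(F^{\tilde\varphi}-F^\varphi)(t)\dd p\Big]_q\lesssim K\sum_{0\le n\le t}\frac{u_n}{(1+n)^{1+\sigma-\eta}},\qquad u_n:=\sup_{n\le s\le n+1}[u(t-s)]_q.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. Duality.}
Let $D=F^{\tilde\varphi}-F^\varphi$. By Lemma \ref{lem:dual} it suffices to bound $e^{\lambda t}\int D(t)\psi\dd z$ for $\psi=\psi(x)$ as in that lemma. Let $Z=(X,P)$ be the flow of $\varphi_\ell$, where $\ell\le1$. This potential is smooth and $C\e$-small, and $|\nabla\varphi_\ell|\le\e$.

Use $\psi_\ell(s,z)=\psi(X(t-s;z))$ in \eqref{weak} for both solutions. This function vanishes on $\gamma_+$ and has compact support in $x$. A cutoff in $p$ can be removed, because the forces are bounded and the solutions are $O(\En^{-k})$. The data cancel, and we get
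\[
\int D(t)\psi\dd z=\int_0^t\!\!\int\big(F^{\tilde\varphi}\nabla(\varphi-\tilde\varphi)+D\,\nabla(\varphi_\ell-\varphi)\big)\cdot\nabla_p\psi_\ell\dd z\dd s.
\]
The second term tends to zero with $\ell$, by \eqref{crude}. We bound the first term, called $\mathcal J$, uniformly in $\ell$.

In $\mathcal J$ replace $s$ by $t-s$, and take the final point $z'=Z(s;z)$ as the variable. Only arcs contribute, since $\psi=0$ below the wall. By Lemma \ref{lem:arc}(b),
\[
e^{\lambda s}|F^{\tilde\varphi}(t-s,z)|\le K\En(z)^{-k}\lesssim K\En(z')^{-k}.
\]
Decompose according to $H/8\le\En(z')<H/4$, where $H=8,16,\dots$. The arc then has $s<H$ and $\En\le H$. By Proposition \ref{prop:jacobi},
\[
|\nabla_pX(s;z)|\lesssim\Lambda(z'):=(\log H)^2(HI(z'))^{C_2\sqrt\e},\qquad I(z')=2+\int_0^He^{\Theta(X(-s';z'))}\dd s',
\]
with $C_2=C_2(k)$. Put $U_n(z')=\int_n^{n+1}u(t-s,X(-s;z'))\dd s$. H\"older's inequality on each set $Q\times\{|p|\le H\}$ gives
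\begin{equation}\label{J}
e^{\lambda t}|\mathcal J|\lesssim K\sum_{0\le n\le t}\ \sum_{H>n}H^{3-k}\sum_{Q\subset\{0<x_3<H\}}\|\nabla\psi\|_{L^{q'}(Q)}\|\Lambda U_n\|_{L^q(Q\times\{|p|\le H\})}.
\end{equation}

\smallskip
\textbf{Step 2. Columns.}
Fix a column $\mathcal C\subset Q$. By \eqref{conf}, the invariance of $\mathrm dz$ and Lemma \ref{lem:dec}(c),
\[
\int I\dd\mu\lesssim H^3+H\cdot H^3r^{-2}\int_{\mathcal C^*}e^\Theta\dd x\lesssim H^7.
\]
Choose $\e_2$ so small that Proposition \ref{prop:jacobi} applies to $\varphi_\ell$ and $101qC_2\sqrt{\e_2}\le1$. Then
\[
\|\Lambda\|^q_{L^{101q}(\mu)}\lesssim(\log H)^{2q}H^{8/101}\lesssim H.
\]
Since $\frac1{101q}+\frac1{1.01q}=\frac1q$, H\"older's inequality and Proposition \ref{prop:gain} give, after cancelling $r^{-2}$,
\[
\int_{\mathcal C\times\{|p|\le H\}}(\Lambda U_n)^q\dd z'\lesssim H^8\int_n^{n+1}\!\!\int_{\mathcal C^*}u(t-s,x)^q\dd x\dd s.
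\]
As $\mathcal C$ runs over the columns of $Q$, each point lies in $O(H^2)$ of the boxes $\mathcal C^*$. Their union is covered by $O(H^3)$ unit cubes, and $u$ is even in $x_3$. Hence
\[
\|\Lambda U_n\|_{L^q(Q\times\{|p|\le H\})}\lesssim H^{13/q}u_n\le H^{\eta/2}u_n.
\]
Insert this in \eqref{J}. The remaining sum over $Q$ is at most $\log H$ by \eqref{test}. Finally, the sum of $H^{-1-\sigma+\eta/2}\log H$ over dyadic $H>n$ is $O((1+n)^{-1-\sigma+\eta})$.
\end{proof}

\subsection{Proof of the Main Theorem: Stationary Problem}\label{sec:proofS}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Take $q=26/\eta$ and $\e=\e_2$. Give $\mathcal K$ the metric $[\nabla\Gr(\tilde\rho-\rho)]_q$. It is complete, by weak-$*$ compactness, the last statement of Lemma \ref{lem:green} and Fatou's lemma. For $\rho\in\mathcal K$ let $h_\pm$ be the steady solutions of the linear problems with potentials $\alpha_\pm\Gr\rho$, and put
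\[
\mathcal T\rho=\sum_\pm\mathfrak e_\pm\int h_\pm\dd p\in\mathcal K.
\]

Let $\tilde h_\pm$ correspond to $\tilde\rho\in\mathcal K$. For each species apply Proposition \ref{prop:response} with $\lambda=0$, $K\lesssim M_G$ and the data $(G_\pm,\tilde h_\pm)$. Then $F^{\tilde\varphi}=\tilde h_\pm$. The function $F^\varphi-h_\pm$ has zero inflow, so its field tends to zero by \eqref{free}. Letting $t\to\infty$ in \eqref{response} gives
\[
[\nabla\Gr(\mathcal T\tilde\rho-\mathcal T\rho)]_q\le CM_G[\nabla\Gr(\tilde\rho-\rho)]_q.
\]
For small $\delta_0$ the map $\mathcal T$ therefore has exactly one fixed point. By \eqref{inK} and Lemma \ref{lem:linear}, its fixed points correspond exactly to the gravity dominated steady solutions. The bounds follow from \eqref{apriori} and Lemma \ref{lem:green} on undoing the scaling.
\end{proof}

\section{Dynamic Solutions}\label{sec:dyn}

Put $\theta_1=(\theta+\bar\theta)/2$ and $\lambda=\theta_1\hat\beta/2$. Since $[\,\cdot\,]_q$ increases with $q$, we may assume that
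\begin{equation}\label{choiceq}
q\ge26/\eta,\qquad\theta_1\,\frac q{q+3}>\theta.
\end{equation}
Then we fix $\e\le\e_2$ with $1-2\e\ge\bar\theta$ and $(1-2\e)^2\bar\theta\ge\theta_1$. In particular,
\begin{equation}\label{choicee}
\frac{2\lambda}{1-2\e}\le\bar\theta\beta_\pm.
\end{equation}
The number $\delta_0$ is chosen last.

\subsection{Construction}

We follow the Lagrangian proof of Yudovich's theorem \cite{MP}. No uniformity in $b$ is needed here.

\begin{prop}\label{prop:exist}
For small $\delta_0$ there is exactly one gravity dominated solution, and it satisfies \eqref{bound}.
\end{prop}

\begin{proof}
Given $\rho(t)\in\mathcal K$, solve the linear problems with potentials $\alpha_\pm\Gr\rho$, and let $\mathcal T\rho(t)\in\mathcal K$ be the resulting charge density. By \eqref{inK}, we must show that $\mathcal T$ has exactly one fixed point.

For two densities $\rho$ and $\tilde\rho$, let $D(t)$ be the supremum of $|Z(t';s,z)-\tilde Z(t';s,z)|$ over $0\le s\le t'\le t$, all $z$, and both species. The vector fields are bounded, so $D(t)\le C't$. With $\omega(D)=D\log(e+1/D)$, the log-Lipschitz bound gives
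\begin{equation}\label{osg1}
D(t)\le C'\int_0^t\big(\omega(D(s))+\|\nabla\Gr(\rho-\tilde\rho)(s)\|_\infty\big)\dd s.
\end{equation}
We claim that
\begin{equation}\label{osg2}
\|\nabla\Gr(\mathcal T\rho-\mathcal T\tilde\rho)(t)\|_\infty\le C'\omega(D(t)).
\end{equation}
By Lemma \ref{lem:dec}(a), mollifying at scale $D=D(t)$ changes the field by $O(D)$. The mollified field at $x\in\Om$ is $\int(\mathcal T\rho-\mathcal T\tilde\rho)\psi\dd y$, where, in the notation of Appendix \ref{sec:green},
\[
\psi(y)=\big(\nabla\Gamma_D(x-y)-\nabla\Gamma_D(x-\bar y)\big)\mathbf 1_\Om(y).
\]
This function is continuous across the wall, and $|\nabla\psi(y)|\lesssim(D+|x-y|)^{-3}$. So for $|X-\tilde X|\le D$,
\[
|\psi(X)-\psi(\tilde X)|\lesssim\frac{D\,\mathbf 1_\Om(X)}{(D+|x-X|)^3}+\frac{D\,\mathbf 1_\Om(\tilde X)}{(D+|x-\tilde X|)^3}.
\]
By \eqref{push} and \eqref{apriori}, the mollified field is at most $C'D\int_\Om\br{y_3}^{-1-\sigma}(D+|x-y|)^{-3}\dd y\le C'\omega(D)$. This proves \eqref{osg2}.

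For two fixed points we get $D\le C'\int_0^t\omega(D)$, so $D=0$ by Osgood's lemma. For existence let $\rho^0=0$ and $\rho^{n+1}=\mathcal T\rho^n$, and let $D_{n,n'}$ correspond to $\rho^n$ and $\rho^{n'}$. By \eqref{osg1}, \eqref{osg2} and Fatou's lemma, $\limsup_{n,n'\to\infty}D_{n,n'}$ satisfies the same Osgood inequality, and so it vanishes. The flows and the fields therefore converge uniformly on bounded time intervals, and $\rho^n(t)$ converges weakly-$*$ in $\mathcal K$. By \eqref{push} and \eqref{apriori} the limit is a fixed point. Finally, \eqref{bound} follows from \eqref{apriori}.
\end{proof}

\subsection{Asymptotic Stability}

Let $f^{\rm in}_\pm$ solve the linear problem with the steady potential $\alpha_\pm\Phi$, zero inflow and initial value $f_\pm(0)$. Let $\rho^{\rm in}$ be its charge density, and let $\Psi^{\rm in}=\Gr\rho^{\rm in}$.

\begin{prop}\label{prop:decay}
For small $\delta_0$ and all $t\ge0$,
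\[
[\nabla\Psi(t)]_q\lesssim M_f(1+t)^{-\sigma}e^{-\lambda t},\qquad[\nabla(\Psi-\Psi^{\rm in})(t)]_q\lesssim MM_f(1+t)^{-\sigma}e^{-\lambda t}.
\]
\end{prop}

\begin{proof}
By \eqref{free} and the choice of $\e$, we have $\|\nabla\Psi^{\rm in}(t)\|_\infty\lesssim M_f(1+t)^{-\sigma}e^{-\lambda t}$. Let
\[
A(t)=\sup_{s\le t}\,(1+s)^\sigma e^{\lambda s}[\nabla\Psi(s)]_q<\infty.
\]
Apply Proposition \ref{prop:response} with $\varphi=\alpha_\pm\Phi$ and $\tilde\varphi=\alpha_\pm\phi$. Then $F^{\tilde\varphi}=F_\pm$ and $F^\varphi=h_\pm+f^{\rm in}_\pm$. By \eqref{bound} and \eqref{choicee} we may take $K\lesssim M$. Thus
\[
e^{\lambda t}[\nabla(\Psi-\Psi^{\rm in})(t)]_q\lesssim MA(t)\sum_{0\le n\le t}(1+n)^{-1-\sigma+\eta}(1+t-n)^{-\sigma}\lesssim MA(t)(1+t)^{-\sigma}.
\]
For $n\le t/2$ the last step uses $\eta<\sigma$. For $n>t/2$ it uses
\[
\sum_{0\le j\le t}(1+j)^{-\sigma}\le\sum_{0\le j\le t}(1+j)^{-\eta}\lesssim(1+t)^{1-\eta}.
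\]
Hence $A\le CM_f+CMA$, and both bounds follow when $C\delta_0\le1/2$.
\end{proof}

To pass from the field to the distribution we compare entry points. Fix a species and a point $z\in\Om\times\R^3$, and put
\[
T=\frac{2\En(z)}{1-2\e},\qquad H=4\En(z).
\]
For $t>T$, follow the steady and the dynamic trajectory backward from $z$ at time $t$. Both reach the wall within time $T$, at points $\zb$ and $\tzb$ of $\gamma_-$. Then
\begin{equation}\label{fG}
f_\pm(t,z)=G_\pm(\tzb)-G_\pm(\zb).
\end{equation}

\begin{lemma}\label{lem:entry}
For $t>T$ and dyadic $\ell\le1$,
\[
|\tzb-\zb|\le C'H^{C'}\exp\big(C'H^{1/3}\sqrt{\log(2/\ell)}\big)\Big(\ell+\sup_{t-T\le s\le t}\|\nabla\Psi(s)\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
Let $L=\log(2/\ell)$, and let $\varsigma$ be the last factor above. Let $s$ be backward time, and let $s_*>0$ be the first time at which one of the two trajectories reaches the wall. Let $(X,P)$ be the steady trajectory, with potential $\varphi$, and let $\delta$ denote differences. Then
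\[
|\nabla\varphi_\ell(X+\delta X)-\nabla\varphi_\ell(X)|\lesssim L\br{X_3}^{-1}|\delta X|.
\]
This follows from Lemma \ref{lem:dec}(b) if $|\delta X|\le\br{X_3}/2$, and from $|\nabla\varphi_\ell|\le1$ otherwise. Also $|\delta V|\le2|\delta P|/P^0$. So on $[0,s_*]$,
\[
\frac{\mathrm d}{\mathrm ds}|\delta X|\le\frac{2|\delta P|}{P^0},\qquad\frac{\mathrm d}{\mathrm ds}|\delta P|\le\frac{2|b||\delta P|}{P^0}+\frac{CL|\delta X|}{\br{X_3}}+C\varsigma.
\]
Apply Lemma \ref{lem:rise} to the rising part and, by reversal, to the falling part. It gives $\int\mathrm ds/P^0\lesssim\log H$. Taking the geometric mean of the bounds $2a$ and $C(R/a)\log H$, it also gives $\int\br{X_3}^{-1}\dd s\lesssim\sqrt{H\log H}$. Gronwall's inequality for $\sqrt L\,H^{1/4}|\delta X|+|\delta P|$ now yields
\[
|\delta P|\le\varsigma':=C'H^{C'}e^{C'H^{1/3}\sqrt L}\varsigma,\qquad|\delta X(s)|\le2s\varsigma'.
\]
At time $s_*$ the other trajectory has height at most $2s_*\varsigma'$. By Lemma \ref{lem:arc}(c) it reaches the wall within a further time $8H^2\varsigma'$. Its speed in phase space is at most $C'$, and the lemma follows.
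\end{proof}

\subsection{Proof of the Main Theorem: Dynamical Problem}\label{sec:proofD}

\begin{proof}[Proof of Theorem \ref{thm:D}]
\textbf{Step 1. Proof of (a) and (b).}
Part (a) is Proposition \ref{prop:exist}, and \eqref{decayq} follows from Proposition \ref{prop:decay}. We have $M_f\lesssim M$ and $\|\Delta\Psi\|_\infty+\|\nabla\Psi\|_\infty\lesssim M$. So Lemma \ref{lem:dec}(d) gives
\begin{equation}\label{inf}
\|\nabla\Psi(t)\|_\infty\lesssim M(1+t)^{-\sigma q/(q+3)}e^{-\lambda't},\qquad\lambda'=\frac{q\lambda}{q+3}.
\end{equation}
By \eqref{choiceq} this implies \eqref{decayinf}.

\smallskip
\textbf{Step 2. Proof of (c).}
By \eqref{inf} and Lemma \ref{lem:entry}, $\tzb\to\zb$ for each $z$: let first $t\to\infty$ and then $\ell\to0$. Let $S\subset\Om\times\R^3$ be bounded. Its points enter through a bounded set $S'\subset\gamma_-$, and their travel times are at most some $T_S$. Let $G'$ be bounded and continuous. By \eqref{fG} and \eqref{push}, for $t>T_S$,
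\[
\int_S|f_\pm(t)|\dd z\le2T_S\|G_\pm-G'\|_{L^1(S',\mathrm d\gamma)}+\int_S|G'(\tzb)-G'(\zb)|\dd z.
\]
The last term tends to zero, and the first can be made arbitrarily small.

\smallskip
\textbf{Step 3. Proof of (d).}
Write $\En=\En(z)$ and $\tilde\beta_\pm=\tilde\beta m_\pm c$. By \eqref{choicee}, $\lambda T\le\bar\theta\beta_\pm\En$. If $t\le T$, then \eqref{bound} gives $|f_\pm|\le C'e^{-\lambda T}\le C'e^{-\lambda t}$.

If $t>T$, then $H\le2t$. Apply Lemma \ref{lem:entry} with $\ell$ comparable to $e^{-\lambda t}$. Since $\lambda'>\theta\hat\beta/2$, we obtain from \eqref{inf}
\[
|\tzb-\zb|\le C'e^{C't^{5/6}}e^{-\lambda'(t-T)}\le C'e^{\bar\theta\beta_\pm\En}e^{-\theta\hat\beta t/2}.
\]
Both entry points have energy at least $\bar\theta\En$. Hence
\[
|G_\pm(\tzb)-G_\pm(\zb)|\le C'e^{-\bar\theta\tilde\beta_\pm\En}|\tzb-\zb|.
\]
Here we use the gradient bound if $|\tzb-\zb|\le1$, and \eqref{small} otherwise. With \eqref{fG} this proves \eqref{decayf}.
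\end{proof}

\section{Sharpness of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We keep the scaled variables.

\smallskip
\textbf{Step 1. Proof of (a).}
Suppose that a gravity dominated steady solution exists. By Lemmas \ref{lem:linear} and \ref{lem:arc}(a), $h_-=0$ and $h_+\ge\En^{-4}/C'$. Thus $\rho\ge\br{x_3}^{-1}/C'$. Gauss's law on the cube $(0,N)^3$ gives $N^2\log N\le C'N^2$, which is false for large $N$.

\smallskip
\textbf{Step 2. Proof of (b).}
Take $f_+(0)=\delta\En^{-k}$ and $f_-(0)=0$. Then $M_f=\delta$ and $M\lesssim M_G+\delta$. We have
\[
0\le\rho^{\rm in}(t,y)\lesssim\delta(1+t+y_3)^{-1-\sigma}.
\]
A particle at height $y_3>t$ at time $t$ was already present at time zero. By Lemma \ref{lem:arc}, $\rho^{\rm in}(t,y)\gtrsim\delta\br{y_3}^{-1-\sigma}$ for such $y$.

By \eqref{kernel}, for $y_3>x_3$ the kernel $\p_{x_3}\Gr$ is positive and has horizontal integral one. For $y_3<x_3$ its absolute value has horizontal integral at most one. So for $0<x_3<1$ and $t\ge1$,
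\[
\p_3\Psi^{\rm in}(t,x)\ge C^{-1}\delta t^{-\sigma}-C\delta t^{-1-\sigma}.
\]
By Proposition \ref{prop:decay}, $[\nabla(\Psi-\Psi^{\rm in})]_1\le CM\delta t^{-\sigma}$. This proves (b) when $M$ is small.

\smallskip
\textbf{Step 3. Proof of (c).}
Take $G_\pm=0$, so that $\Phi=0$. Give a species of mass $\hat m$ the initial value $M\En^{-k}e^{-\hat\beta\En}$, and give the other species the initial value zero. By uniqueness the solution is independent of $x_\parallel$. By \eqref{kernel}, $|\p_3\Psi(t,0)|$ is a fixed multiple of the mass per unit area at time $t$.

Suppose that $\|\nabla\Psi(t)\|_\infty=O(e^{-\lambda t})$ for some $\lambda>\hat\beta/2$. Then $N=\int_0^\infty\|\nabla\varphi\|_\infty\dd t$ is finite. Along trajectories $|P_\parallel|$ is constant and $P_3(s)\ge p_3-N-s$. If $p_3\ge N+t/2$, then
\[
X_3(t)-x_3\ge\int_0^t\frac{t/2-s}{\sqrt{1+|p_\parallel|^2+(t/2-s)^2}}\dd s=0.
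\]
So all particles that start with $x_3<1$, $|p_\parallel|<1$ and $0<p_3-N-t/2<1$ are in $\Om$ at time $t$. Their mass per unit area is at least $(1+t)^{-k}e^{-\hat\beta t/2}/C'$. This is a contradiction.

\smallskip
\textbf{Step 4. Proof of (d).}
As in Step 1, a gravity dominated steady solution would have $\rho\ge A/C(k,\beta)$ on the unit cube. For large $A$ this contradicts Gauss's law.

To construct $h^\delta$ we fill a potential well with trapped electrons, in the manner of \cite{BGK}. Let $W(s)=s^ke^{\beta_+s}$. For $\Phi=\Phi(x_3)\ge0$ with $\Phi(0)=0$, put
\[
h_+=\frac A{W(\En+\alpha_+\Phi)},\qquad h_-=\delta\,(1-\En-\alpha_-\Phi)_+^2.
\]
These are functions of the conserved energies, so they solve the steady Vlasov equations. They also have the required inflow. Define
\[
n_+(U)=\int\frac{A\dd p}{W(p^0+U)},\qquad n_-(U)=\int(1-p^0-U)_+^2\dd p.
\]
The Poisson equation becomes
\[
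-\Phi''=\mathcal S_\delta(x_3,\Phi):=\mathfrak e_+n_+(x_3+\alpha_+\Phi)-\delta|\mathfrak e_-|\,n_-(x_3+\alpha_-\Phi).
\]
Since $\alpha_+>0>\alpha_-$, the function $\mathcal S_\delta$ is nonincreasing in $\Phi$.

For $\delta=0$ a solution is $\Phi_0=(U-x_3)/\alpha_+$, where
\[
U'=\Big(1+2\alpha_+\mathfrak e_+\int_U^\infty n_+\Big)^{1/2},\qquad U(0)=0.
\]
The integral converges because $k>4$. We have $\Phi_0'>0$ and $\Phi_0'(\infty)=0$. For large $A$ we also have $|\alpha_-|\Phi_0'(0)>1$. The well $\{x_3>0:x_3+\alpha_-\Phi_0<0\}$ is then nonempty and bounded.

Let $\psi$ be the bounded solution of $-\psi''=|\mathfrak e_-|\,n_-(x_3+\alpha_-\Phi_0)$ with $\psi(0)=0$. The source is supported in the well, so $0\le\psi\le C'\min\{x_3,1\}$. For small $\delta$ we thus have $\Phi_0-\delta\psi\ge0$. The function $\Phi_0$ is a supersolution, and $\Phi_0-\delta\psi$ is a subsolution because
\[
-(\Phi_0-\delta\psi)''=\mathcal S_\delta(x_3,\Phi_0)\le\mathcal S_\delta(x_3,\Phi_0-\delta\psi).
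\]
Solve between these barriers on $(0,N)$ and let $N\to\infty$ along a subsequence. This gives a solution $\Phi_\delta\ge0$ with $0\le\Phi_0-\Phi_\delta\le\delta\psi$. Its second derivative is integrable, so it defines a steady solution $h^\delta$ in the sense of Definition \ref{def:sol}.

For small $\delta>0$ the well persists, so $h_-^\delta\neq0=h_-^0$. The function $h_-^\delta$ is $O(\delta)$ and is supported where $\En\le C'$. Also $|(1/W)'|\le C'/W$ on $[1,\infty)$. Hence $\|w_{\pm,\beta}(h^\delta_\pm-h^0_\pm)\|_\infty\le C'\delta$.
\end{proof}

\appendix
\section{Green's Function in the Half Space}\label{sec:green}

Let $\Gamma(x)=1/(4\pi|x|)$ and $\bar y=(y_\parallel,-y_3)$. Put
\[
\Gr(x,y)=\Gamma(x-y)-\Gamma(x-\bar y),\qquad\Gr\rho(x)=\int_\Om\Gr(x,y)\rho(y)\dd y.
\]
Fix a smooth radial function $\chi\ge0$ of integral one, supported in the unit ball. Write $\varphi_\ell=\varphi*\ell^{-3}\chi(\cdot/\ell)$. We use the Calder\'on--Zygmund inequality $\|\nabla^2\Gamma*\rho\|_{L^m}\le C_m\|\rho\|_{L^m}$ for $1<m<\infty$, in which $C_m\le Cm$ for $m\ge2$ \cite[Chapter II]{Stein}.

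\begin{lemma}\label{lem:green}
Let $|\rho(y)|\le A(R+y_3)^{-1-\sigma}$ with $R\ge1$. Then $|\nabla\Gr\rho|\lesssim AR^{-\sigma}$. Moreover, $\Gr\rho$ is the only Lipschitz solution of $-\Delta\phi=\rho$, $\phi|_{\p\Om}=0$, with $\sup_{x_\parallel}|\phi|=o(x_3)$. If $\rho_n$ satisfies the same bound and converges weakly-$*$ to $\rho$, then $\nabla\Gr\rho_n\to\nabla\Gr\rho$ pointwise.
\end{lemma}

\begin{proof}
Let $\mathcal P_a(x_\parallel)=\frac a{2\pi}(a^2+|x_\parallel|^2)^{-3/2}$, which has integral one. For $x,y\in\Om$, direct computation gives
\begin{equation}\label{kernel}
\begin{gathered}
\p_{x_3}\Gr=\tfrac12\big(\operatorname{sgn}(y_3-x_3)\mathcal P_{|x_3-y_3|}+\mathcal P_{x_3+y_3}\big)(x_\parallel-y_\parallel),\\
\int|\nabla_{x_\parallel}\Gr|\dd y_\parallel=\frac12\log\frac{x_3+y_3}{|x_3-y_3|},\qquad\int\Gr\dd y_\parallel=\min\{x_3,y_3\}.
\end{gathered}
\end{equation}
The integral of the logarithm against $\mathrm dy_3/y_3$ is finite and independent of $x_3$. Also $(R+y_3)^{-1-\sigma}\le R^{-\sigma}/y_3$. Hence
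\[
\int_\Om|\nabla_x\Gr|\,(R+y_3)^{-1-\sigma}\dd y\lesssim R^{-\sigma},
\]
which gives the first and last statements. The last identity in \eqref{kernel} gives $\Gr\rho=o(x_3)$. The odd extension of the difference of two solutions is harmonic with bounded gradient. It is therefore a multiple of $x_3$, and so it is zero.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $\nabla\varphi$ and $\rho=-\Delta\varphi$ be bounded on $\R^3$, and let $A=\|\nabla\varphi\|_\infty+\|\rho\|_\infty$.

(a) The pieces $\varphi^{(\ell)}=\varphi_{\ell/2}-\varphi_\ell$ satisfy $|\nabla^j\varphi^{(\ell)}(x)|\lesssim\ell^{2-j}\|\rho\|_{L^\infty(B(x,\ell))}$ for $j\le3$. Consequently $|\nabla(\varphi-\varphi_\ell)|\lesssim\ell\|\rho\|_\infty$ for all $\ell>0$, $|\nabla^2\varphi_\ell|\lesssim A\log(2/\ell)$ for $\ell\le1$, and $\nabla\varphi$ is log-Lipschitz.

(b) If $\varphi$ is $\e$-small, then $|\nabla^2\varphi_\ell|\lesssim\e\log(2/\ell)\br{x_3}^{-1}$ for dyadic $\ell\le1$.

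(c) If $\varphi$ is $\e$-small and $r\le1$, there is a function $\Theta\ge0$ such that
\[
|\nabla^2(\varphi-\varphi_r)|\lesssim\e\br{x_3}^{-1-\sigma}\Theta,\qquad\int_{Q_r}e^\Theta\dd x\lesssim r^3\quad\text{for every cube $Q_r$ of side $r$}.
\]

(d) If $\varphi$ is odd, then $\|\nabla\varphi\|_\infty\lesssim A^{3/(q+3)}[\nabla\varphi]_q^{q/(q+3)}$.
\end{lemma}

\begin{proof}
By the mean value property, $\Gamma-\Gamma_\ell$ is supported in $\{|x|\le\ell\}$.

(a) We have $\varphi^{(\ell)}=\ell^{-1}K(\cdot/\ell)*\rho$, where $K=\Gamma_{1/2}-\Gamma_1$ is smooth and supported in the unit ball. This gives the first bound. The next two follow by summation, since $|\nabla^2\varphi_\ell|\lesssim A$ for $1\le\ell\le2$. Taking $\ell=|x-y|$ gives the log-Lipschitz bound.

(b) We have $\nabla^2\varphi_1=\nabla^2\Gamma_1*\rho$ and $|\nabla^2\Gamma_1(x)|\lesssim(1+|x|)^{-3}$. So
\[
|\nabla^2\varphi_1(x)|\lesssim\e\int_\R\br{x_3-y_3}^{-1}\br{y_3}^{-1-\sigma}\dd y_3\lesssim\e\br{x_3}^{-1}.
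\]
Now add the pieces from (a).

(c) On $Q_r$ we have $\varphi-\varphi_r=(\Gamma-\Gamma_r)*(\rho\mathbf 1_{3Q_r})$. The weight $\br{x_3}$ is constant on $3Q_r$ up to a bounded factor. Put $\Theta=c_0\e^{-1}\br{x_3}^{1+\sigma}|\nabla^2(\varphi-\varphi_r)|$. The Calder\'on--Zygmund inequality gives $\int_{Q_r}\Theta^m\le(Cc_0m)^mr^3$ for all $m\ge2$. For small $c_0=c_0(k)$ the exponential series converges.

(d) For $\ell\le1$ we have $\|\nabla\varphi\|_\infty\lesssim A\ell+\ell^{-3/q}[\nabla\varphi]_q$. Take $\ell=([\nabla\varphi]_q/A)^{q/(q+3)}$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $1<q<\infty$ and $\rho=O(\br{x_3}^{-1-\sigma})$. Then $[\nabla\Gr\rho]_q\lesssim\sup_\psi|\int_\Om\rho\psi\dd x|$. The supremum is over compactly supported Lipschitz functions on $\R^3$ that vanish for $x_3\le0$ and satisfy
\begin{equation}\label{test}
\sum_{Q\subset\{0<x_3<H\}}\|\nabla\psi\|_{L^{q'}(Q)}\le\log H\qquad\text{for all }H\ge2.
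\end{equation}
\end{lemma}

\begin{proof}
Let $Q_0\subset\Om$ be a unit cube, and let $\mathbf u\in C_c^\infty(Q_0;\R^3)$ with $\|\mathbf u\|_{L^{q'}}\le1$. Then $\int\mathbf u\cdot\nabla\Gr\rho=\int\rho\psi$, where
\[
\psi(y)=\mathbf 1_\Om(y)\int\mathbf u(x)\cdot\nabla_x\Gr(x,y)\dd x.
\]
The integrals converge absolutely by the proof of Lemma \ref{lem:green}. The function $\psi$ is Lipschitz, since $\Gr(x,y)=0$ for $y_3=0$. By the Calder\'on--Zygmund inequality, $\|\nabla\psi\|_{L^{q'}}\lesssim1$. At distance $d\ge1$ from $Q_0$ we have $|\psi|\lesssim d^{-2}$ and $|\nabla\psi|\lesssim d^{-3}$.

Thus a horizontal layer of cubes at vertical distance $j$ from $Q_0$ contributes $O(1/(1+j))$ to the sum in \eqref{test}. Hence $\psi/C$ satisfies \eqref{test}. The same bounds hold after multiplying $\psi$ by a cutoff at a large scale $N$. Let $N\to\infty$, and take the supremum over $\mathbf u$ and $Q_0$.
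\end{proof}

\end{document}
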